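\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=0.9in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\g}{\gamma}
\newcommand{\p}{\partial}
\newcommand{\B}{\mathbb{B}}
\newcommand{\ball}{\mathbb{B}_{\mathbb{C}}^{n+1}}
\newcommand{\sieg}{\mathcal{U}^{n+1}}
\newcommand{\sph}{\mathbb{S}^{2n+1}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}_{2\gamma}}
\newcommand{\Cg}{\mathcal{C}^{2\gamma}}

\begin{document}

\title[Partial Fractions and CR Sobolev Trace Inequalities]{A Partial Fraction Proof of the Sharp Higher Order CR Sobolev Trace Inequalities on the Siegel Domain and Complex Ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

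\begin{abstract}
We give a short proof of the sharp CR Sobolev trace inequalities of Flynn, Lu and Yang for all $\g\in(0,n+1)\setminus\mathbb{N}$, on both the Siegel domain and the complex ball, with their constants and cases of equality. First, Lagrange interpolation in the Laplace-Beltrami operator splits an arbitrary function into $\lfloor\g\rfloor+1$ pieces, and the boundary operators turn out to be the Dirichlet and Neumann data of these pieces. Second, we add the second order Green identities of the pieces. By partial fractions the remainders combine into one nonnegative term, which is an explicit formula for the deficit. No higher order boundary value problem has to be solved.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statement of results}

The extension theorem of Caffarelli and Silvestre \cite{CS} realizes $(-\Delta)^{\g}$, $0<\g<1$, as a Dirichlet-to-Neumann map on the halfspace, and it comes with a sharp trace inequality. Higher powers were treated by Chang-Gonz\'alez \cite{CG}, using the scattering theory of Graham-Zworski \cite{GZ}, and by Chang-Yang \cite{CY}. Case \cite{Case} then found boundary operators for which the higher order inequality holds with no constraint on the boundary data. In the CR setting, the sharp trace inequality is due to Frank-Gonz\'alez-Monticelli-Tan \cite{FGMT} for $0<\g<1$, to Cho-Yan \cite{ChoYan} for $1<\g<2$, and to Flynn-Lu-Yang \cite{FLY} for all $\g\in(0,n+1)\setminus\mathbb{N}$. The purpose of this paper is to give a simpler proof of the last result. We first set up notation that covers both models of complex hyperbolic space.

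Let $n\geq1$ and $N=n+1$. Let $X=\{q>0\}\subset\mathbb{C}^{N}$ be either the Siegel domain $\sieg$, with $q=\operatorname{Im}z_{n+1}-|z|^{2}$ and $z\in\mathbb{C}^{n}$, or the ball $\ball$, with $q=1-r^{2}$ and $r=|w|$. In both cases put $\rho=\sqrt{2q}$. The boundary of $\sieg$ is the Heisenberg group $\mathbb{H}^{n}$, with coordinates $z=x+iy$, $t=\operatorname{Re}z_{n+1}$ and sub-Laplacian
\[
\Delta_{b}=\tfrac12\sum_{j=1}^{n}\big[(\p_{x_j}+2y_j\p_t)^{2}+(\p_{y_j}-2x_j\p_t)^{2}\big].
\]
The Laplace-Beltrami operator and the invariant measure $d\mu=2^{-n}dV$ are
\begin{align*}
\Delta_{\B}&=\rho^{2}(\p_{\rho}^{2}+\Delta_{b}+\rho^{2}\p_{t}^{2})-(2n+1)\rho\p_{\rho},
& d\mu&=\rho^{-2N-1}d\rho\,d\sigma &&\text{on }\sieg,\\
\Delta_{\B}&=4q\Big(\sum\nolimits_{i}\p_{w_i}\p_{\bar w_i}-R\bar R\Big),
& d\mu&=r^{2n}\rho^{-2N-1}d\rho\,d\sigma &&\text{on }\ball.
\end{align*}
Here $R=\sum_i w_i\p_{w_i}$. On $\mathbb{H}^{n}$ we take $d\sigma=dz\,dt$. On $\sph$ we take $d\sigma$ to be twice the Euclidean surface measure, as in \cite[Section 7]{FLY}. Functions may be complex valued, and we write
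\[
\langle u,v\rangle=\int_{X}u\bar v\,d\mu,\qquad (f,g)=\int_{\p X}f\bar g\,d\sigma,
\]
with norms $\|\cdot\|$ and $\|\cdot\|_{\p}$.

For $0<\nu<N$, the CR covariant operator $P_{\nu}$ is given on $\mathbb{H}^{n}$, and on spherical harmonics $Y$ of bidegree $(a,b)$, respectively by
\begin{equation}\label{eq:P}
P_{\nu}=(2|T|)^{\nu}\frac{\Gamma\big(\frac{1+\nu}{2}+\frac{-\Delta_b}{2|T|}\big)}{\Gamma\big(\frac{1-\nu}{2}+\frac{-\Delta_b}{2|T|}\big)},
\qquad
P_{\nu}Y=2^{\nu}\frac{\Gamma(a+s+\nu)\Gamma(b+s+\nu)}{\Gamma(a+s)\Gamma(b+s)}\,Y,
\end{equation}
where $T=2\p_t$ and $s=\frac{N-\nu}{2}$. For $\nu\notin\mathbb{N}$ we abbreviate $S_{\nu}=4^{-\nu}\frac{\Gamma(-\nu)}{\Gamma(\nu)}P_{\nu}$.

Fix $\g\in(0,N)\setminus\mathbb{N}$ and set
\[
m=\lfloor\g\rfloor,\qquad [\g]=\g-m,\qquad k=m+1,\qquad \g_{j}=\g-2j,\qquad \nu_{j}=|\g_{j}|.
\]
Since $\g\notin\mathbb{N}$, the numbers $\nu_0,\dots,\nu_m$ are distinct nonintegers in $(0,\g]$. The weighted operator of order $2k$ is
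\[
L_{2k}=\rho^{\g-N-2k}\circ p(H)\circ\rho^{N-\g},\qquad\text{where}\quad H=-\Delta_{\B}-N^{2},\quad p(x)=\prod_{j=0}^{m}(x+\nu_{j}^{2}).
\]
It acts on $\Cg(X)=C^{\infty}(\overline X)+\rho^{2[\g]}C^{\infty}(\overline X)$. Smoothness on $\overline X$ refers to the coordinates of $\mathbb{C}^{N}$, so smooth functions are even in $\rho$.

Flynn, Lu and Yang attach to $L_{2k}$ the boundary operators $B^{2\g}_{2j}$ and $B^{2\g}_{2j+2[\g]}$, $0\le j\le m$, whose definitions we recall in Section \ref{sec:boundary}. These $2k$ subscripts are exactly the numbers $\g\pm\nu_{j}$. Their Dirichlet form and energy are
\begin{equation}\label{eq:Q}
\mathcal{Q}_{2\g}(U,V)=\big\langle\rho^{N-\g}U,\,p(H)\rho^{N-\g}V\big\rangle-\sum_{j=0}^{m}\sigma_{j,\g}\big(B^{2\g}_{\g-\nu_j}U,\,B^{2\g}_{\g+\nu_j}V\big)
\end{equation}
and $\E(U)=\mathcal{Q}_{2\g}(U,U)$. On $\sieg$ the first term is $\int U\,\overline{L_{2k}V}\,\rho^{1-2[\g]}dz\,dt\,d\rho$. On the ball it is $2^{1-\g}\int U\,\overline{L_{2k,\B}V}\,q^{-[\g]}dw$, with $L_{2k,\B}=2^{k}L_{2k}$. The constants of \cite{FLY} can be written without case distinctions as
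\begin{gather*}
\sigma_{j,\g}=\frac{K_{j}}{\Gamma(\nu_j)\Gamma(1-\nu_j)},\qquad
\varsigma_{j,\g}=\frac{4^{-\nu_j}K_{j}}{\Gamma(\nu_j)\Gamma(1+\nu_j)}>0,\\
K_{j}=2^{2m+1}j!\,(m-j)!\,\Gamma(\g+1-j)\,\Gamma(j+1-[\g]).
\end{gather*}

Let $\Cg_{0}$ consist of the elements of $\Cg(\sieg)$ with bounded support; it contains $C_0^{\infty}(\overline{\sieg})$. We will see that $\E^{1/2}$ is a norm on $\Cg_0$. The energy space $\dot H^{k,[\g]}(\sieg)$ is the closure in this norm. That is, $U$ belongs to it if some Cauchy sequence $U^{(l)}\in\Cg_0$ converges to $U$ in distributions on $\sieg$. The integrals in \eqref{eq:Q} need not converge for such $U$, so the energy is extended by continuity: $\E(U)=\lim\E(U^{(l)})$. We will also see that this limit depends only on $U$. Likewise, $(f,P_{\nu}f)$ is extended by continuity from test functions.

The theorem to be proved is the following; see \cite[Theorems 1.7 and 1.11]{FLY}.

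\begin{theorem}[Flynn-Lu-Yang]\label{thm:main}
Let $\g\in(0,n+1)\setminus\mathbb{N}$. Let $U\in\Cg(\sieg)\cap\dot H^{k,[\g]}(\sieg)$ or $U\in\Cg(\ball)$, and put $f_{j}=B^{2\g}_{\g-\nu_j}U$. Then
\begin{equation}\label{eq:main}
\E(U)\geq\sum_{j=0}^{m}\varsigma_{j,\g}\,(f_{j},P_{\nu_j}f_{j}),
\end{equation}
with equality if and only if $L_{2k}U=0$. None of the constants $\varsigma_{j,\g}$ can be increased.
\end{theorem}

The proof in \cite{FLY} is a Dirichlet principle of order $2k$. Scattering theory and a uniqueness argument give the solution $\tilde U$ of $L_{2k}\tilde U=0$ with the same data $f_j$ as $U$. Half of the boundary operators are defined through $\tilde U$, and the energy is split by following the orders of vanishing of $U-\tilde U$. The same route is taken on Poincar\'e-Einstein manifolds in \cite{FLY2} and on the real ball by Gong-Yang-Zhang \cite{GYZ}.

We decompose $U$ itself and never construct $\tilde U$. Consider the Lagrange polynomials
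\[
p_{j}(x)=\frac{1}{d_j}\prod_{i\neq j}(x+\nu_{i}^{2}),\qquad d_{j}=\prod_{i\neq j}(\nu_{i}^{2}-\nu_{j}^{2}),\qquad 0\le j\le m.
\]
They have degree $m$ and satisfy $p_j(-\nu_i^2)=\delta_{ij}$. Hence
\begin{equation}\label{eq:pf}
\sum_{j=0}^{m}p_{j}(x)=1,\qquad\text{or equivalently}\qquad\sum_{j=0}^{m}\frac{1}{d_{j}(x+\nu_{j}^{2})}=\frac{1}{p(x)}.
\end{equation}
Throughout the paper we associate to $U\in\Cg(X)$ the functions
\[
u=\rho^{N-\g}U,\qquad u_{j}=p_{j}(H)u,\qquad h=p(H)u,
\]
so that
\begin{equation}\label{eq:split}
u=u_0+\dots+u_m,\qquad (H+\nu_{j}^{2})u_{j}=h/d_{j}.
\end{equation}
Our first result says that the $2k$ boundary operators are the Dirichlet and Neumann data for these $k$ second order equations. In particular, all of them are local.

\begin{theorem}\label{thm:local}
Let $U\in\Cg(X)$ and $0\le j\le m$. Then $u_{j}=\rho^{N-\nu_j}F_{j}+\rho^{N+\nu_j}G_{j}$ with $F_j,G_j\in C^{\infty}(\overline X)$, and
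\begin{equation}\label{eq:local}
B^{2\g}_{\g-\nu_j}U=F_{j}|_{\p X},\qquad B^{2\g}_{\g+\nu_j}U=G_{j}|_{\p X}.
\end{equation}
\end{theorem}

Our second result comes from adding the Green identities of the $u_j$ and using \eqref{eq:pf}. Since $H\geq0$, it gives the inequality and the case of equality at the same time.

\begin{theorem}\label{thm:identity}
For $U\in\Cg(\ball)$, and for $U\in\Cg_0$, we have
\begin{equation}\label{eq:identity}
\E(U)=\sum_{j=0}^{m}\varsigma_{j,\g}\,(f_{j},P_{\nu_j}f_{j})+\big\|p(H)^{-1/2}h\big\|^{2}.
\end{equation}
\end{theorem}

Several ingredients are known. The algebraic reduction \eqref{eq:split} was developed for factored operators by Gover-\v{S}ilhan \cite{GS}, and Gover \cite{Gover} used it in studying Dirichlet-to-Neumann maps on Poincar\'e-Einstein manifolds. The operators $d_jp_j(H)$ occur in \cite{FLY} as $\Pi_j^{\g}$; there they are applied to $U-\tilde U$ and paired with Poisson extensions by Green's formula. Lemma \ref{lem:shift} is the usual indicial computation, and the eigenfunctions of Lemma \ref{lem:eigen} are classical (compare \cite[Lemma 3.1 and Theorem 1.12]{FLY}). We prove both lemmas in full. What we add is the local formula \eqref{eq:local} and the summation of resolvents that gives \eqref{eq:identity}. Together they remove the higher order Dirichlet problem, the appeal to scattering theory, and all integration by parts of order $2k$ up to the boundary. From \cite{FLY} we take only definitions.

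The paper is organized as follows. Section \ref{sec:prelim} lists the standard facts that we quote. Section \ref{sec:boundary} proves Theorem \ref{thm:local}, and Section \ref{sec:green} proves the second order identity. Section \ref{sec:ball} proves Theorems \ref{thm:main} and \ref{thm:identity} on the ball. Section \ref{sec:siegel} transfers them to the Siegel domain and treats the full energy space.

\section{Preliminaries}\label{sec:prelim}

\subsection{The Laplace-Beltrami Operator}
Put $D=\rho\p_{\rho}=2q\p_q$. On the Siegel domain,
\begin{equation}\label{eq:Hsiegel}
\rho^{-N}\circ H\circ\rho^{N}=-D^{2}-\rho^{2}\Delta_{b}-\rho^{4}\p_{t}^{2}.
\end{equation}
Each term on the right is nonnegative on test functions with respect to $dz\,dt\,d\rho/\rho$. Thus $H\geq0$ in $L^{2}=L^{2}(X,d\mu)$. On a complete Riemannian manifold every power of the Laplacian is essentially self-adjoint on $C_0^{\infty}$ \cite{Chernoff}. So if a polynomial $\phi$ is positive on $[0,\infty)$, then $\phi(H)$ has $C_0^\infty(X)$ as a core and has a bounded positive inverse. In particular,
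\begin{equation}\label{eq:unique}
y,\xi\in L^{2}\ \text{ and }\ \phi(H)y=\xi\ \text{ in distributions}\quad\Longrightarrow\quad y=\phi(H)^{-1}\xi .
\end{equation}
On the ball, in polar coordinates,
\begin{equation}\label{eq:polar}
\Delta_{\B}v=r^{-2n}\rho^{2N}D\big(r^{2N}\rho^{-2N}Dv\big)+q\big(r^{-2}\Delta_{\sph}+(R-\bar R)^{2}\big)v.
\end{equation}
The second operator on the right is tangential and symmetric on each sphere $|w|=r$.

\subsection{The Cayley Transform}
The map $\mathcal{C}(z,z_{n+1})=(2iz,\,i-z_{n+1})/(i+z_{n+1})$ is an isometry from $\sieg$ onto $\ball$. It extends to a diffeomorphism from $\overline{\sieg}$ onto the closed ball minus the point $o=(0,\dots,0,-1)$. With $\Omega=2/|i+z_{n+1}|$, it pulls $\rho$ back to $\Omega\rho$ and $d\sigma$ back to $\Omega^{2N}d\sigma$. For $0<\nu<N$ the two operators in \eqref{eq:P} are related by (see \cite[Section 1]{BFM})
\begin{equation}\label{eq:cayley}
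P_{\nu}\big(\Omega^{N-\nu}f\circ\mathcal{C}\big)=\Omega^{N+\nu}(P_{\nu}f)\circ\mathcal{C},\qquad f\in C^{\infty}(\sph).
\end{equation}

\subsection{Spherical Harmonics and Hypergeometric Functions}
Let $\mathcal{H}_{a,b}$ be the space of harmonic polynomials of bidegree $(a,b)$. These spaces are pairwise inequivalent irreducible representations of $\mathrm{U}(N)$, and their orthogonal sum is $L^{2}(\sph)$ \cite[Chapter 12]{Rudin}. Hence the projection $\pi_{a,b}$ onto $\mathcal{H}_{a,b}$ is an average of rotations against a character. The eigenvalues in \eqref{eq:P} are positive and increase with $a$ and $b$, so $(f,P_\nu f)\geq c\|f\|_{\p}^{2}$ on the sphere, with $c>0$.

Let $A,B>0$, let $\nu>0$ be a noninteger, and put $C=A+B+\nu$. The function $\Phi(x)={}_2F_1(A,B;C;x)$ has positive Taylor coefficients, is finite at $x=1$, and solves
\begin{equation}\label{eq:hyp}
x\Phi''+C\Phi'=(x\p_x+A)(x\p_x+B)\Phi .
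\end{equation}
Gauss's connection formula \cite[15.3.6]{AS} states that, for $x<1$ near $1$,
\begin{equation}\label{eq:gauss}
\frac{\Phi(x)}{\Phi(1)}=\Phi_{1}(x)+\frac{\Gamma(-\nu)}{\Gamma(\nu)}\,\frac{\Gamma(A+\nu)\Gamma(B+\nu)}{\Gamma(A)\Gamma(B)}\,(1-x)^{\nu}\,\Phi_{2}(x),
\end{equation}
where $\Phi_1,\Phi_2$ are analytic at $1$ and $\Phi_1(1)=\Phi_2(1)=1$.

\section{Boundary Operators: Proof of Theorem \ref{thm:local}}\label{sec:boundary}

For $c\in\mathbb{R}$ let $\A_{c}=\rho^{N+c}C^{\infty}(\overline X)$. The \emph{leading coefficient} of $\rho^{N+c}F\in\A_c$ is $F|_{\p X}$. It vanishes exactly when the function lies in $\A_{c+2}$. If $\nu>0$ is not an integer and $v\in\A_{-\nu}+\A_{\nu}$, then the leading coefficients $f$ and $g$ of the two summands are determined by $v$. We call $f,g$ the \emph{data} of $v$.

\begin{lemma}\label{lem:shift}
We have $(H+c^{2})\A_{c}\subset\A_{c+2}$. Consequently, for any polynomial $\phi$, the operator $\phi(H)$ preserves $\A_c$ and multiplies leading coefficients by $\phi(-c^{2})$.
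\end{lemma}

\begin{proof}
On $\sieg$, \eqref{eq:Hsiegel} gives
\[
(H+c^{2})(\rho^{N+c}F)=-\rho^{N+c}\big(D^{2}+2cD+2q\Delta_b+4q^{2}\p_t^{2}\big)F,
\]
and $D=2q\p_q$. On the ball, the product rule gives, with $s=\frac{N+c}{2}$,
\begin{equation}\label{eq:conj}
(H+c^{2})(q^{s}F)=-4q^{s+1}\Big(\sum\nolimits_{i}\p_{w_i}\p_{\bar w_i}-(R+s)(\bar R+s)\Big)F.
\end{equation}
Both right sides belong to $\A_{c+2}$.
\end{proof}

In our notation, the definitions in \cite[Sections 1, 5 and 7]{FLY} read
\begin{align}
B^{2\g}_{\g-\nu_j}U&=\lim_{\rho\to0}\rho^{\nu_j-N}\prod_{i:\,\nu_i>\nu_j}\frac{H+\nu_i^{2}}{\nu_i^{2}-\nu_j^{2}}\,u,\label{eq:defD}\\
B^{2\g}_{\g+\nu_j}U&=\lim_{\rho\to0}\rho^{-\nu_j-N}p_j(H)(u-\tilde u)+S_{\nu_j}f_j,\qquad f_j=B^{2\g}_{\g-\nu_j}U.\label{eq:defN}
\end{align}
Here $\tilde u=\rho^{N-\g}\tilde U=e_0+\dots+e_m$, where $e_i\in\A_{-\nu_i}+\A_{\nu_i}$ is the Poisson extension of $f_i$: it solves $(H+\nu_i^{2})e_i=0$ and has data $f_i,\,S_{\nu_i}f_i$.\footnote{The constant in $S_\nu$ is the one used in \cite[Sections 5 and 6]{FLY}. In the arXiv version, the statements of Theorems 1.6 and 1.10 and the definitions in Section 7 show other constants, which appear to be misprints. On the ball our choice is the one required by Theorem 1.9 there.}

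\begin{proof}[Proof of Theorem \ref{thm:local}]
Since $2[\g]-\g=\g_m$, we have $u\in\A_{-\g_0}+\A_{\g_m}$. By Lemma \ref{lem:shift},
\begin{equation}\label{eq:chains}
H+\nu_i^{2}\quad\text{maps}\quad\A_{-\g_i}\to\A_{-\g_{i+1}}\quad\text{and}\quad\A_{\g_i}\to\A_{\g_{i-1}},
\end{equation}
and it preserves every $\A_c$. The factors of $p_j(H)$ commute. Those with $i<j$ carry $\A_{-\g_0}$ into $\A_{-\g_j}$, and those with $i>j$ carry $\A_{\g_m}$ into $\A_{\g_j}$. Hence $u_j\in\A_{-\nu_j}+\A_{\nu_j}$.

The exponents $\pm\g_i$, $0\le i\le m$, that lie below $-\nu_j$ are the numbers $-\nu_i$ with $\nu_i>\nu_j$. So by \eqref{eq:chains} the product in \eqref{eq:defD} sends $u$ into $\A_{-\nu_j}+\A_{c}$ for some $c>-\nu_j$, and $f_j$ is the leading coefficient of the first summand. To obtain $u_j$ we apply the remaining factors $(H+\nu_i^2)/(\nu_i^2-\nu_j^2)$. By Lemma \ref{lem:shift} they do not change this coefficient. Thus $f_j=F_j|_{\p X}$.

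Finally, $p_j(H)\tilde u=\sum_i p_j(-\nu_i^2)e_i=e_j$. The limit in \eqref{eq:defN} is therefore the coefficient of $\rho^{N+\nu_j}$ in $u_j-e_j$, which is $G_j|_{\p X}-S_{\nu_j}f_j$. The two nonlocal terms cancel.
\end{proof}

The functions $e_i$ were needed only to read the definition \eqref{eq:defN}. Formula \eqref{eq:local} makes sense on all of $\Cg(X)$, and from now on it serves as the definition of the boundary operators. We also note that applying all $k$ factors in \eqref{eq:chains} gives
\begin{equation}\label{eq:hdecay}
h\in\A_{2k-\g}+\A_{\g+2},\qquad\text{where}\quad \g<2k-\g<\g+2.
\end{equation}

\section{A Second Order Identity on the Complex Ball}\label{sec:green}

In this section $X=\ball$ and $\nu\in(0,N)\setminus\mathbb{N}$.

\begin{lemma}\label{lem:eigen}
For $f\in\mathcal{H}_{a,b}$ there is a solution $e\in\A_{-\nu}+\A_{\nu}$ of $(H+\nu^{2})e=0$ with data $f,\,S_{\nu}f$. It satisfies $\|e(r\,\cdot)\|_{\p}\le\rho^{N-\nu}\|f\|_{\p}$ for $0<r<1$.
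\end{lemma}

\begin{proof}
Let $s=\frac{N-\nu}{2}$ and $\Phi={}_2F_1(a+s,b+s;a+b+N;\cdot)$. Regard $f$ as a polynomial and set
\[
e(w)=\rho^{N-\nu}\,\frac{\Phi(r^{2})}{\Phi(1)}\,f(w).
\]
On $\Phi(r^2)f$, the operators $\sum_i\p_{w_i}\p_{\bar w_i}$, $R$ and $\bar R$ act on the factor $\Phi$ as $x\p_x^{2}+(a+b+N)\p_x$, $x\p_x+a$ and $x\p_x+b$, respectively. So the equation follows from \eqref{eq:conj} and \eqref{eq:hyp}. The expansion and the data follow from \eqref{eq:gauss} and \eqref{eq:P}, because $(1-r^{2})^{\nu}=2^{-\nu}\rho^{2\nu}$. The bound holds because $0<\Phi(r^{2})\le\Phi(1)$.
\end{proof}

\begin{proposition}\label{prop:green}
Let $v\in\A_{-\nu}+\A_{\nu}$ have data $f,g$. Suppose that $\xi=(H+\nu^{2})v$ is $O(\rho^{N+\beta})$ for some $\beta>\nu$, and let $y=(H+\nu^{2})^{-1}\xi\in L^2$. Then
\begin{gather}
\langle v,\xi\rangle=2\nu\,(f,\,g-S_{\nu}f)+\langle y,\xi\rangle,\label{eq:green}\\
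\|(v-y)(r\,\cdot)\|_{\p}\le\rho^{N-\nu}\|f\|_{\p},\qquad 0<r<1.\label{eq:bound}
\end{gather}
\end{proposition}

\begin{proof}
Apply $\pi_{a,b}$ on every sphere $|w|=r$. Being an average of rotations, it preserves the hypotheses and commutes with $H$, with the resolvent, and with taking data. By Parseval's identity on spheres, it suffices to treat each $\pi_{a,b}v$ separately. The sum over $(a,b)$ may be exchanged with the radial integral in $\langle v,\xi\rangle$, since $\|v(r\,\cdot)\|_\p\|\xi(r\,\cdot)\|_\p=O(\rho^{2N+\beta-\nu})$ is integrable against $\rho^{-2N-1}d\rho$.

So let $f\in\mathcal{H}_{a,b}$, and take $e$ from Lemma \ref{lem:eigen}. Then $v-e=v'+v''$, where $v'\in\A_{2-\nu}$ and $v''\in\A_{\nu}$ has leading coefficient $g-S_\nu f$. Suppose that $v'\in\A_c$ with $|c|<\nu$. By Lemma \ref{lem:shift}, as $\rho\to0$ the function $\rho^{-N-c}\xi$ tends to $\nu^{2}-c^{2}$ times the leading coefficient of $v'$. This limit is zero by hypothesis, so $v'\in\A_{c+2}$. The sequence $2-\nu,4-\nu,\dots$ does not contain $\nu$, and so we arrive at $v'\in\A_c$ with $c>\nu$. Therefore
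\[
v-e=\rho^{N+\nu}\big(g-S_\nu f+o(1)\big),\qquad e=\rho^{N-\nu}\big(f+o(1)\big)
\]
uniformly, and both expansions may be differentiated by $D$.

In particular $v-e\in L^{2}$, so $v-e=y$ by \eqref{eq:unique}. Now \eqref{eq:bound} is the bound in Lemma \ref{lem:eigen}. By \eqref{eq:polar},
\begin{align*}
\langle v-y,\xi\rangle&=\lim_{\varepsilon\to0}\int_{\rho>\varepsilon}\big(e\,H\bar y-\bar y\,He\big)\,d\mu\\
&=\lim_{\rho\to0}\int_{\sph}r^{2N}\rho^{-2N}\big(e\,D\bar y-\bar y\,De\big)\,d\sigma=2\nu\,(f,\,g-S_\nu f).\qedhere
\end{align*}
\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:identity} on the Complex Ball}\label{sec:ball}

\begin{proof}[Proof of Theorem \ref{thm:identity} on $\ball$]
By Theorem \ref{thm:local}, $u_j$ has data $f_j$ and $g_j=B^{2\g}_{\g+\nu_j}U$. By \eqref{eq:split} and \eqref{eq:hdecay}, Proposition \ref{prop:green} applies with $v=u_j$, $\nu=\nu_j$ and $\xi=h/d_j$. Multiplying \eqref{eq:green} by $d_j$ gives
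\[
\langle u_j,h\rangle=2\nu_jd_j\,(f_j,\,g_j-S_{\nu_j}f_j)+\frac{1}{d_j}\big\langle(H+\nu_j^{2})^{-1}h,h\big\rangle.
\]
We sum over $j$, using the first identity of \eqref{eq:pf} on the left and the second on the right:
\[
\langle u,h\rangle=\sum_{j=0}^{m}2\nu_jd_j\,(f_j,\,g_j-S_{\nu_j}f_j)+\big\langle p(H)^{-1}h,h\big\rangle .
\]
This is \eqref{eq:identity}, provided that $2\nu_jd_j=\sigma_{j,\g}$ and $-\sigma_{j,\g}S_{\nu_j}=\varsigma_{j,\g}P_{\nu_j}$.

The second relation follows from $\Gamma(1-\nu)=-\nu\Gamma(-\nu)$. For the first, $\nu_i^{2}-\nu_j^{2}=4(j-i)(\g-i-j)$ and the reflection formula give
\[
2\g_jd_j=2^{2m+1}(-1)^{m-j}j!\,(m-j)!\,\frac{\Gamma(\g+1-j)}{\Gamma([\g]-j)}=K_j\,\frac{\sin\pi\g_j}{\pi}.
\]
Multiplying by the sign of $\g_j$, we get $2\nu_jd_j=K_j\sin(\pi\nu_j)/\pi=\sigma_{j,\g}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} on $\ball$]
The last term of \eqref{eq:identity} is nonnegative. It vanishes if and only if $h=0$, that is, $L_{2k}U=0$. For sharpness, let $u=e$ be given by Lemma \ref{lem:eigen} with $\nu=\nu_j$ and $f\neq0$. Then $U\in\Cg(\ball)$, $h=0$ and $u_i=\delta_{ij}e$. So equality holds in \eqref{eq:main}, and the $j$-th term is the only nonzero term on the right.
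\end{proof}

\begin{remark}
By \eqref{eq:identity}, $\E(U)$ is real for every complex valued $U$. Hence $\mathcal{Q}_{2\g}$ is Hermitian, which recovers the symmetry of the Dirichlet form proved in \cite{FLY}. If $\E(U)=0$, then $h$ and all $f_j$ vanish, so all $u_j$ vanish by \eqref{eq:bound}. Thus $\E^{1/2}$ is a norm.
\end{remark}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:identity} on the Siegel Domain}\label{sec:siegel}

\begin{proof}[Proof of Theorem \ref{thm:identity} on $\sieg$]
Identify $U$ on $\sieg$ with the function $\hat U$ on the ball for which $U=\Omega^{N-\g}\,\hat U\circ\mathcal{C}$. Both have the same $u$, and hence the same $u_j$ and $h$. So \eqref{eq:local} gives the covariance law
\[
B^{2\g}_{\g\pm\nu_j}U=\Omega^{N\pm\nu_j}\big(B^{2\g}_{\g\pm\nu_j}\hat U\big)\circ\mathcal{C}.
\]
The space $\Cg_0$ corresponds to the elements of $\Cg(\ball)$ that vanish near $o$. By the covariance law and \eqref{eq:cayley}, every term of \eqref{eq:Q} and \eqref{eq:identity} has the same value for $U$ as for $\hat U$.
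\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} on $\sieg$]
It remains to pass from $\Cg_0$ to its closure. We keep the identification above and work on the ball.

\emph{Step 1: the limit of \eqref{eq:identity}.} Let $U^{(l)}\in\Cg_0$ be a Cauchy sequence converging in distributions to $U\in\Cg(\sieg)$. Apply \eqref{eq:identity} to differences. Then $f_j^{(l)}$ converges to some $f_j^{\infty}$ in the norm $(f,P_{\nu_j}f)^{1/2}$, and hence in $L^2(\sph)$. Also $p(H)^{-1/2}h^{(l)}$ converges to some $\zeta$ in $L^{2}$. Thus
\begin{equation}\label{eq:limit}
\lim_{l\to\infty}\E(U^{(l)})=\sum_{j=0}^{m}\varsigma_{j,\g}\,(f_j^{\infty},P_{\nu_j}f_j^{\infty})+\|\zeta\|^{2}.
\end{equation}
The function $y=p(H)^{-1/2}\zeta=\lim p(H)^{-1}h^{(l)}$ lies in $L^2$ and solves $p(H)y=h$ in distributions. By \eqref{eq:unique} this equation has at most one $L^2$ solution. So $\zeta$ is determined by $U$, and $\zeta=0$ if and only if $L_{2k}U=0$.

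\emph{Step 2: $f_j^{\infty}=f_j$.} Fix $\psi\in C_0^{\infty}(\sph\setminus\{o\})$ and $0\le\eta\in C_0^{\infty}(0,1)$ with $\int\eta(\rho)\,d\rho/\rho=1$. For $0<\varepsilon<1$ put
\[
\Psi_{\varepsilon}=\rho^{N+\nu_j}\,\eta(\rho/\varepsilon)\,\psi(w/r)\in C_0^{\infty}(\ball).
\]
Theorem \ref{thm:local} gives $\langle u_j,\Psi_\varepsilon\rangle\to(f_j,\psi)$ as $\varepsilon\to0$, and likewise for each $U^{(l)}$. By \eqref{eq:polar} we have $|p_j(H)\Psi_\varepsilon|\le C\rho^{N+\nu_j}$ uniformly in $\varepsilon$, so $\|p_j(H)\Psi_\varepsilon\|$ is bounded.

Let $U'\in\Cg_0$, with associated functions $u_j'$, $f_j'$, $h'$. When Proposition \ref{prop:green} is applied to $u_j'$, the resolvent term is $p_j(H)p(H)^{-1}h'$. So \eqref{eq:bound} and \eqref{eq:identity} give
\[
|\langle u_j',\Psi_\varepsilon\rangle|\le\|f_j'\|_{\p}\|\psi\|_{\p}+\|p(H)^{-1}h'\|\,\|p_j(H)\Psi_\varepsilon\|\le C\,\E(U')^{1/2},
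\]
with $C$ independent of $\varepsilon$ and $U'$. Take $U'=U^{(l')}-U^{(l)}$, let $l'\to\infty$, and then let $\varepsilon\to0$. We obtain
\[
|(f_j-f_j^{(l)},\psi)|\le C\limsup_{l'\to\infty}\E(U^{(l')}-U^{(l)})^{1/2}.
\]
The right side tends to $0$ as $l\to\infty$. Hence $f_j^{\infty}=f_j$ almost everywhere. Now \eqref{eq:limit} shows that $\E(U)$ does not depend on the sequence, that \eqref{eq:main} holds, and that equality holds exactly when $L_{2k}U=0$.

\emph{Step 3: sharpness.} It suffices to show that every $V\in\Cg(\ball)$, and in particular each extremal from Section \ref{sec:ball}, lies in the closure of $\Cg_0$. Use the chart $-\mathcal{C}$, which sends the origin to $o$. In this chart $V$ becomes a function $W=F+\rho^{2[\g]}G$ with $F,G\in C^{\infty}(\overline{\sieg})$. Let $\chi\in C_0^{\infty}(\overline{\sieg})$ equal $1$ near the origin. The dilations $\delta_\varepsilon(z,t,\rho)=(\varepsilon z,\varepsilon^{2}t,\varepsilon\rho)$ are isometries, so \eqref{eq:Q} and \eqref{eq:local} give
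\[
\E\big((\chi\circ\delta_{1/\varepsilon})\,W\big)=\varepsilon^{2(N-\g)}\,\E\big(\chi\cdot(W\circ\delta_\varepsilon)\big).
\]
The functions $\chi\cdot(F\circ\delta_\varepsilon)$ and $\varepsilon^{2[\g]}\chi\cdot(G\circ\delta_\varepsilon)$ have support in a fixed compact set, and each of their derivatives is bounded uniformly for $\varepsilon<1$. By \eqref{eq:local} and \eqref{eq:hdecay}, the energy on the right therefore stays bounded. Since $\g<N$, the left side tends to $0$ with $\varepsilon$. Thus the functions $(1-\chi\circ\delta_{1/\varepsilon})W$, carried back to the ball, vanish near $o$ and converge to $V$ both in energy and in distributions.
\end{proof}

\end{document}
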